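\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\Acal{\mathcal A}
\newcommand\Ccal{\mathcal C}
\newcommand\Dcal{\mathcal D}
\newcommand\Ecal{\mathcal E}
\newcommand\Gcal{\mathcal G}
\newcommand\Kcal{\mathcal K}
\newcommand\Ocal{\mathcal O}
\newcommand\Qcal{\mathcal Q}
\newcommand\Pbf{\mathbf P}
\newcommand\Bbf{\mathbf B}
\newcommand\Mink{\mathbf m}
\newcommand\Emin{\Ecal_{\min}}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\mt{\widetilde m}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\curl{curl}
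\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

\title{The seed-to-solution problem for the Einstein constraints:\\
a sharp criterion at every rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which approximate solutions to Einstein's vacuum constraints, prescribed near infinity in dimension three, are realized by complete non-flat solutions. The seed data may be large and may decay at any positive rate, and the topology is arbitrary. If the seed is accurate only at a sub-harmonic level, it is always realized. Beyond that level, it is realized if and only if its \emph{Witten energy} is positive. This energy may be infinite, and it reduces to $E-|P|$ when the decay is faster than $r^{-1/2}$. No mass or momentum corrector is needed, and the remainder is as small as the accuracy of the seed permits. In particular, a vacuum end whose curvature fails to be $O(r^{-2-a})$ for some $a<1/2$ can always be filled in. The proof rests on a low-pass filter of the transverse-traceless part of the data, which lowers the energy in all null directions at once.
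\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Einstein's constraint equations}

\paragraph{Operators and decay classes.}
An initial data set on a $3$-manifold is a pair $u=(g,k)$ made of a Riemannian metric and a symmetric two-tensor. The vacuum constraints are
\[
\Gcal(u):=\Big(R_g+(\Tr_gk)^2-|k|_g^2,\ 2\Div_g\big(k-(\Tr_gk)g\big)\Big)=0 .
\]
On $\RR^3$ we set $e=(\delta,0)$ and $r=|x|$. For a smooth tensor field $f$, the notation $f=\Ocal(\mu(r))$ means that $|\del^mf|\le C_mr^{-m}\mu(r)$ near infinity for every $m$, and $f=o(\mu(r))$ also includes all derivatives. For a pair $v=(\gamma,\kappa)$, these notations apply to $(\gamma,r\kappa)$. The class of fields, or pairs, which are $\Ocal(r^{-a})$ is denoted by $S_a$. The plain symbol $O$ involves no derivatives.

\begin{definition}
A {\bf seed data set} with exponents $p_G,p_M>0$ is an initial data set $u_1$, defined outside a ball of $\RR^3$, such that $u_1-e\in S_{p_G}$ and $\Gcal(u_1)\in S_{p_M+2}$. It is {\bf integrable} if $p_M\ge1$ and $\Gcal(u_1)\in L^1$, which is automatic when $p_M>1$. It is a {\bf vacuum end} if $\Gcal(u_1)=0$.
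\end{definition}

Throughout, $M$ is an arbitrary closed connected $3$-manifold with one point removed. A {\bf solution on $M$} is a smooth vacuum data set on $M$, together with a chart at infinity in which it is a vacuum end. Such a solution is complete. It is called {\bf flat} if it satisfies the Gauss--Codazzi equations of a hypersurface in Minkowski space.

\paragraph{The seed-to-solution problem.}
LeFloch and Nguyen \cite{LN} asked whether a seed is the asymptotic form of a solution. Their first main theorem concerns small seeds with $1/2<p_G\le1$. When $p_M<1$, it provides a solution whose metric is $g_1+O(r^{-p_M})$. When $p_M>1$, the metric is
\begin{equation}\label{LN}
g=g_1+\mt\,r^2\Hess(1/r)+O(r^{-p_*}),\qquad p_*=\min(p_G+1,p_M,2),
\end{equation}
where the \emph{mass corrector} $\mt$ is an output of the construction, and $k_1$ is modified at the order $r^{-2}$.

The positive mass theorem shows that a corrector cannot always be avoided. For $p_G\le1/2$, however, the ADM energy-momentum $(E,P)$ is in general not defined \cite{Bartnik,Chrusciel}, and it is not clear how the obstruction should even be stated. Our aim is to identify the obstruction for all $p_G>0$, and to prove that there is no other.

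\subsection{Solutions generated from seed data sets: main results}

\paragraph{The energy of a seed.}
Near infinity, we regard spinors as $\CC^2$-valued functions by means of the orthonormal frame $g^{-1/2}\del$. Let $\sigma_j$ be the Pauli matrices and $D$ the Levi-Civita connection. Following Witten \cite{Witten}, we introduce, in an orthonormal frame,
\[
\nabla_j=D_j+\tfrac12k_{jl}\sigma_l,\qquad \Dcal=\sigma_j\nabla_j,\qquad
U_j=\re\langle\psi,\nabla_j\psi-\sigma_j\Dcal\psi\rangle .
\]
Let $\Phi_r(u,\psi)$ be the outward flux of $U$ through the coordinate sphere of radius $r$, and let $|\psi|_r$ be the norm of $\psi(r\,\cdot)$ in $L^2(S^2)$.

\begin{definition}\label{def-energy}
Let $u$ be an integrable seed. An {\bf extension} of $\psi_0\in\CC^2$ is a smooth spinor $\psi$ near infinity such that $\nabla\psi\in L^2$ and $|\psi-\psi_0|_r\to0$. The {\bf Witten energy} of $u$ is
\[
\Ecal_u(\psi_0):=\frac1{4\pi}\lim_{r\to\infty}\Phi_r(u,\psi)
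\]
if $\psi_0$ has an extension $\psi$, and $\Ecal_u(\psi_0):=+\infty$ otherwise. We set $\Emin(u):=\min_{|\psi_0|=1}\Ecal_u(\psi_0)$.
\end{definition}

We check in Section \ref{sec2} that this makes sense, that $\Emin(u)\in(-\infty,+\infty]$, and that $\Emin(u)=E-|P|$ when $p_G>1/2$.

\begin{maintheorem}[Realization of seed data sets]\label{MT1}
Let $u_1$ be a seed data set with arbitrary exponents $p_G,p_M>0$. No smallness is assumed.
\begin{itemize}
\item[(a)] {\bf Sub-harmonic accuracy.} If $p_M<1$, there is a solution $u=u_1+\Ocal(r^{-p_M})$ on $M$.
\item[(b)] {\bf Harmonic and super-harmonic accuracy.} If $u_1$ is integrable, there is a non-flat solution $u=u_1+o(r^{-1})$ on $M$ if and only if
\[
\Emin(u_1)>0 .
\]
In that case, $u$ can be chosen so that
\[
u-u_1=\begin{cases}\Ocal(r^{-p_M})&\text{if }p_M\notin\{1,2\},\\
\Ocal(r^{-2}\log r)&\text{if }p_M=2,\\
0\ \text{ near infinity}&\text{if $u_1$ is a vacuum end.}\end{cases}
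\]
\end{itemize}
\end{maintheorem}

Neither the exponent $p_M$ nor the logarithm can be improved (Section \ref{sec-sharp}). The theorem also tells us which values of the corrector in \eqref{LN} occur.

\begin{corollary}[Range of the mass corrector]\label{cor-mass}
Let $u_1$ be a seed with $p_M>1$, and let $\mt\in\RR$. A non-flat solution on $M$ of the form $u=u_1+\big(\mt\,r^2\Hess(1/r),0\big)+o(r^{-1})$ exists if and only if $\mt>-\Emin(u_1)$. The remainder can then be taken to be $\Ocal(r^{-p_*})$, up to a factor $\log r$ if $p_*=2$.
\end{corollary}

\paragraph{Gluing to a slowly decaying end.}
The main work lies in the next statement. We write the curvature of $\nabla$ as $\eps_{ijl}W_{lm}\sigma_m$. The real and imaginary parts of $W$ are, up to constants and duality, the Codazzi and Gauss tensors. Thus flatness means $W=0$, and in the vacuum $W$ is symmetric and represents the Weyl tensor of the spacetime.

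\begin{maintheorem}[Gluing at every rate of decay]\label{MT2}
Let $u$ and $u_0$ be vacuum ends. Assume one of the following.
\begin{itemize}
\item[(a)] $u_0-e\in S_\alpha$ for some $\alpha>1/2$, and $\Ecal_u(\psi_0)>\Ecal_{u_0}(\psi_0)$ for all $\psi_0\ne0$.
\item[(b)] For some $a_0<1/2$, the curvature $W$ of $u$ is not $O(r^{-2-a_0})$.
\end{itemize}
Then, for every $R_1$, there is a smooth solution to the vacuum constraints which equals $u_0$ for $r\le R_1$ and equals $u$ near infinity. In case {\rm(b)} one has $\Emin(u)=+\infty$.
\end{maintheorem}

\paragraph{Three regimes.}
The spinors with finite energy form a subspace of $\CC^2$, and each of the three dimensions occurs.
\begin{itemize}
\item {\bf Dimension two.} This case contains all integrable seeds with $p_G>1/2$, for which the criterion reads $E>|P|$.
\item {\bf Dimension one.} The energy is finite in a single null direction, and its sign in that direction decides the question. An example is given in Section \ref{sec-sharp}.
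\item {\bf Dimension zero.} There is no obstruction, and every corrector $\mt$, however negative, is allowed.
\end{itemize}

\subsection{Earlier work and method of proof}

\paragraph{Prescribed asymptotics.}
Le Floch and LeFloch \cite{LL1} extended the seed-to-solution method to all $p_G>0$ and to localized data. Their seeds are small, their solutions contain harmonic correctors, and their remainder exponent is less than $1+p_G$. They introduced the relative energy-momentum that we use below, and in \cite{LL2} they adjust it by modifying the seed, again under smallness conditions. Small data with fast decay to Kerr were constructed by Fang, Szeftel, and Touati \cite{FST} and by N\"utzi \cite{Nutzi}. For other constructions with prescribed or slow decay, see \cite{BGIMW,CK,SW}.

\paragraph{Obstruction-free gluing.}
The filling-in of vacuum ends with timelike ADM energy-momentum goes back to Bieri and Chru\'sciel \cite{BiC}. Obstruction-free gluing was discovered by Czimek and Rodnianski \cite{CR}. Mao, Oh, and Tao \cite[Theorem 1.10]{MOT} proved it, at low regularity, under the sharp condition on $(E,P)$ when \emph{both} ends decay faster than $r^{-1/2}$. This is the closest earlier result. In the range $p_G>1/2$, Main Theorem \ref{MT1} follows from it, from the exterior correction in Section \ref{sec3}, and from the rigid positive energy theorem \cite{BeigC}. What is new here is the whole range $0<p_G\le1/2$.

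\paragraph{The filtering method.}
The gluing theorem of \cite{MOT} on an annulus requires the available energy to be much larger than the squared size of the data. This fails for a typical slowly decaying end, since most of its energy lies at the largest scale under consideration. We proceed in two stages instead.

First, we write the end as a slice of Minkowski space, plus a transverse-traceless part $\tau$, plus a smaller remainder. Removing from $\tau$ the frequencies above $1/R$ changes the data by a rapidly decaying term, and it lowers the energy in every null direction. Either the gain tends to infinity, or $\tau$ decays faster than was assumed. After finitely many such improvements the gain is governed by $\Ecal_u$.

Second, we restore the energy by means of gravitational waves placed far away. We choose them in the kernel of the linearized obstruction, so that the size of the background no longer matters.

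Several ingredients are borrowed. The linear solution operator is that of \cite{MOT}, and the reduction to ten charges follows Corvino and Schoen \cite{CS}. Shifting the charges by oscillating waves is an idea of \cite{CR}; see also \cite{MOT,LL2}. The positivity argument is Witten's \cite{Witten,PT}, and the rigidity argument is modeled on \cite{BeigC}. The expression of the energy by transverse-traceless data goes back to Brill and Deser \cite{BD}.

\paragraph{Scope.}
We treat only the vacuum equations in dimension three, and we assume that all derivatives of the seed decay. In contrast with \cite{LN}, our seeds are given only near infinity, and we do not claim any continuous dependence on the seed.

\paragraph{Outline of this paper.}
Section \ref{sec2} develops the Witten energy and proves its positivity. Section \ref{sec3} solves the constraints near infinity and on annuli. Section \ref{sec4} glues two ends whose relative energy-momentum is timelike. Section \ref{sec5} presents the filtering method and proves Main Theorem \ref{MT2}. Section \ref{sec6} contains the proof of Main Theorem \ref{MT1} and the examples.

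\section{The Witten energy of a slowly decaying end}\label{sec2}

\subsection{The functional setup}

\paragraph{Linearized operators.}
For $v=(\gamma,\kappa)$ we write $\Gcal(e+v)=Lv+\Qcal(v)$, where
\[
Lv=\big(\del_i\del_j\gamma_{ij}-\Delta\Tr\gamma,\ 2\del_i\kappa_{ij}-2\del_j\Tr\kappa\big).
\]
If $u-e\in S_p$ and $w\in S_b$ with $b\ge p>0$, then
\begin{equation}\label{quad}
\Gcal(u+w)-\Gcal(u)-Lw\in S_{b+p+2}.
\end{equation}
When $Lw$ is integrable, the {\bf relative energy-momentum} is
\[
\Pbf(w):=\frac1{16\pi}\int_{\RR^3}Lw\,dx\in\RR^4 .
\]
This is the limit of the ADM flux of $w$. Hence it does not depend on how $w$ is extended inward, and it vanishes if $w=o(r^{-1})$.

In the coordinate directions, $\nabla_j=\del_j+\Acal_j(u)$, where $\Acal$ is smooth in $g$ and linear in $(\del g,k)$. The linearization of $\Acal$ at $e$ is
\begin{equation}\label{Gamma}
\Gamma_j(v)=\tfrac12Z_{jl}\sigma_l,\qquad Z=\kappa-\tfrac i2\curl\gamma,\qquad(\curl\gamma)_{jl}=\eps_{lab}\del_a\gamma_{bj}.
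\end{equation}
With $|v|_*=|\gamma|+r|\del\gamma|+r|\kappa|$, and for metrics close to $\delta$, we have
\begin{equation}\label{conn}
|\Acal(u+v)-\Acal(u)-\Gamma(v)|\lesssim r^{-1}\big(|u-e|_*+|v|_*\big)|v|_* .
\end{equation}

\paragraph{Witten's identity.}
Set $\xi(\psi)=(|\psi|^2,\langle\psi,\sigma_j\psi\rangle)$. As $\psi_0$ runs over unit spinors, $\xi(\psi_0)$ runs over all vectors $(1,\omega)$ with $\omega\in S^2$. A dot denotes the Euclidean pairing on $\RR^4$. The Lichnerowicz formula gives \cite{Witten,PT}
\begin{equation}\label{witten}
\Div_gU=|\nabla\psi|^2-|\Dcal\psi|^2+\tfrac14\,\xi(\psi)\cdot\Gcal(u).
\end{equation}

We fix a radial cut-off function $\chi$, equal to $0$ near $\{r\le1\}$ and to $1$ near $\{r\ge2\}$, and we put $\chi_R=\chi(\cdot/R)$. In the rest of this section, $p\in(0,1/2]$ is a decay exponent for all the seeds under consideration.

\subsection{Basic properties of the energy}

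\begin{lemma}\label{lem-def}
Let $u$ be an integrable seed. The limit in Definition \ref{def-energy} exists, is finite, and does not depend on the extension. Thus $\Ecal_u$ is a Hermitian form on the subspace of $\CC^2$ where it is finite.
\end{lemma}

\begin{proof}
Let $\psi$ be an extension of $\psi_0$. We have $|\del_r\psi|\lesssim|\nabla\psi|+r^{-1-p}|\psi|$ and $\int_r^\infty|\nabla\psi|_s\,ds\lesssim r^{-1/2}$. Since $|\psi|_r$ is bounded, it follows that $|\psi-\psi_0|_r\lesssim r^{-p}$. As $\Gcal(u)$ is integrable and $O(r^{-3})$, the right-hand side of \eqref{witten} is integrable. The limit therefore exists, and it equals $\Phi_{r_0}(u,\psi)$ plus the integral of \eqref{witten} over $\{r>r_0\}$.

Let $\phi$ be an extension of $0$. Gronwall's lemma gives $|\phi|_r\lesssim\int_r^\infty|\nabla\phi|_s\,ds$, so Hardy's inequality yields
\begin{equation}\label{hardy}
\|\phi/r\|_{L^2(r>r_0)}\lesssim\|\nabla\phi\|_{L^2(r>r_0)} .
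\end{equation}
In particular $\nabla(\chi_R\phi)\to0$ in $L^2$ as $R\to\infty$. The spinors $\psi$ and $\psi+(1-\chi_R)\phi$ have the same limiting flux. Letting $R\to\infty$ in the integral expression of this flux, we find that $\psi+\phi$ has the same limiting flux as well.
\end{proof}

\begin{lemma}[Comparison of two seeds]\label{lem-comp}
Let $u$ and $u'=u+w$ be integrable seeds, with $w\in S_b$ and $b>1-p$. Then $Lw$ is integrable. Every smooth spinor with $|\psi-\psi_0|_r=O(r^{-p})$ satisfies
\begin{equation}\label{flux}
\Phi_r(u',\psi)-\Phi_r(u,\psi)=4\pi\,\xi(\psi_0)\cdot\Pbf(w)+O\big(r^{2-b}|\nabla\psi|_r\big)+o(1).
\end{equation}
Moreover, $\Ecal_{u'}(\psi_0)=\Ecal_u(\psi_0)+\xi(\psi_0)\cdot\Pbf(w)$ for all $\psi_0$.
\end{lemma}

\begin{proof}
The integrability follows from \eqref{quad}. The flux density has the form $\re\langle\psi,T(g)\nabla\psi\rangle$, with $T$ smooth. By \eqref{conn}, the two densities differ by $\re\langle\psi_0,T(\delta)\Gamma(w)\psi_0\rangle$, up to errors bounded by
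\[
r^{-b}|\psi||\nabla\psi|+r^{-1-b}\big(r^{-p}+|\psi-\psi_0|\big)\big(|\psi|+|\psi_0|\big).
\]
Linearizing \eqref{witten} at $(e,\psi_0)$ shows that the main term has divergence $\frac14\xi(\psi_0)\cdot Lw$. This proves \eqref{flux}.

Since $b>1/2$, the field $(\Acal(u')-\Acal(u))\psi$ is in $L^2$ whenever $|\psi|_r$ is bounded. Hence $u$ and $u'$ have the same extensions. An extension satisfies $|\nabla\psi|_r\le r^{-3/2}$ along a sequence $r\to\infty$, and along this sequence the error in \eqref{flux} tends to zero.
\end{proof}

If $p_G>1/2$, we may compare $u$ with $e$. Constant spinors are then extensions, and $\Ecal_u(\psi_0)=\xi(\psi_0)\cdot(E,P)$. Thus $\Emin(u)=E-|P|$.

\subsection{Positivity and rigidity}

\begin{proposition}\label{prop-pos}
A solution $u$ on $M$ satisfies $\Emin(u)\ge0$, with equality if and only if it is flat.
\end{proposition}

\begin{proof}
We shall use that a nonzero parallel spinor tends to a nonzero constant at infinity. This follows from $|\del\psi|\lesssim r^{-1-p}|\psi|$. If $u$ is flat, such a spinor exists on the simply connected end, and therefore $\Emin(u)\le0$.

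\smallskip\noindent{\bf Step 1. Positivity.}
Assume first that $M$ is orientable, hence spin, and extend $r$ to a positive function on $M$. For compactly supported $\phi$, \eqref{witten} gives $\|\Dcal\phi\|_{L^2}=\|\nabla\phi\|_{L^2}$. By \eqref{hardy} and Poincar\'e's inequality on the compact part, $\|\phi/r\|_{L^2}\lesssim\|\nabla\phi\|_{L^2}$. Let $\mathbb H$ be the completion for the norm $\|\nabla\phi\|_{L^2}$. Let $\psi$ be an extension of $\psi_0\neq0$, continued smoothly to $M$. By \eqref{witten} and density,
\[
4\pi\,\Ecal_u(\psi_0)=\|\nabla(\psi+\phi)\|_{L^2}^2-\|\Dcal(\psi+\phi)\|_{L^2}^2,\qquad\phi\in\mathbb H .
\]
Choose $\phi$ so as to minimize the $L^2$ norm of $\eta=\Dcal(\psi+\phi)$. Then $\Dcal^*\eta=0$, and $\eta$ is smooth. The operator $-\Dcal^*$ is the Witten operator of the vacuum data $(g,-k)$. Applying \eqref{witten} for these data to $(1-\chi_R)\eta$ and letting $R\to\infty$, we see that $\eta$ is parallel for their connection. Since $\eta\in L^2$, it vanishes.

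Thus $\Ecal_u(\psi_0)\ge0$. In case of equality, $\psi+\phi$ is parallel. It is nonzero because $\psi/r\notin L^2$.

If $M$ is not orientable, we argue on its orientation cover and take $\psi=0$ on the second end. Equality is then impossible, since a nonzero parallel spinor cannot belong to $rL^2$ on that end.

\smallskip\noindent{\bf Step 2. Structure of the curvature.}
Now let $\psi\ne0$ be parallel on $M$, and set
\[
N=|\psi|^2,\qquad X_j=\langle\psi,\sigma_j\psi\rangle,\qquad\Theta_j=\det(\psi,\sigma_j\psi).
\]
The vectors $\re\Theta,\im\Theta,X$ form a direct orthogonal frame, each of length $N$, and $N$ is bounded above and below. Differentiation gives $D_iX_j=-Nk_{ij}$ and $D_i\Theta_j=-ik_{il}\eps_{jlm}\Theta_m$. Hence the one-form $X$ is closed and $\Div\Theta=0$.

Each trace-free matrix $W_{lm}\sigma_m$ annihilates $\psi$. It is therefore a multiple of $\Theta_m\sigma_m$, which is the parallel endomorphism $2\det(\psi,\cdot)\psi$. Since $W$ is symmetric, $W=\Psi\,\Theta\otimes\Theta$ for a function $\Psi$, which tends to zero at infinity. The Bianchi identity reads $\Div(\Psi\Theta)=0$, that is, $\Theta(\Psi)=0$.

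\smallskip\noindent{\bf Step 3. Flatness.}
Consider the foliation defined by $\ker X$, and put $\vartheta=\Theta/N$. From $X\times\vartheta=-i\Theta$ we obtain $X\cdot\curl\vartheta=0$. So $\re\vartheta,\im\vartheta$ form a closed orthonormal coframe on each leaf. The leaves are complete, hence covered by $\CC$ with $dz=\vartheta$. The equation $\Theta(\Psi)=0$ says that $\Psi$ is holomorphic in $z$. By Liouville's theorem, $\Psi$ is constant on each leaf.

It remains to see that all leaves are unbounded. The flow of $X/N^2$ preserves the closed form $X$, so it permutes the leaves. It has bounded speed, so it maps bounded leaves to bounded leaves. As it is transverse, the union of the images of a leaf is open. By connectedness, either all leaves are bounded or none is. Since $\vartheta$ tends to a constant at infinity, some integral curve of $\re\vartheta$ is unbounded. Therefore $\Psi=0$.
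\end{proof}

\section{Solving the constraints near infinity and on annuli}\label{sec3}

\subsection{The linearized operator on an annulus}

Let $A=\{1<r<2\}$. For pairs and for sources we use the norms
\[
\|v\|_m=\|\gamma\|_{H^{m+2}(A)}+\|\kappa\|_{H^{m+1}(A)},\qquad\|f\|_m=\|f\|_{H^m(A)}.
\]
The rescaled pair $v^{(r)}=(\gamma(r\,\cdot),r\kappa(r\,\cdot))$ satisfies $\Gcal(u^{(r)})=r^2\Gcal(u)(r\,\cdot)$. Accordingly, we set $\|v\|_{m,r}=\|v^{(r)}\|_m$ and $\|f\|_{m,r}=\|r^2f(r\,\cdot)\|_m$.

Let $\Kcal=\ker L^*$ be the space of pairs $\xi=(N,X)$ with $N$ affine and $X$ a Euclidean Killing field. We fix a basis $\xi_1,\dots,\xi_{10}$, with $\xi_l$ homogeneous of degree $d_l\in\{0,1\}$. We also fix smooth sources $\beta_l$, compactly supported in $\{3/2<r<2\}$, such that $\int\beta_l\cdot\xi_{l'}=\delta_{ll'}$. The following result is due to Mao, Oh, and Tao \cite[Lemma 2.2]{MOT}.

\begin{lemma}\label{lem-B}
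There is a linear operator $B$, from sources in $C_c^\infty(A)$ to pairs in $C_c^\infty(A)$, such that $LBf=f$ whenever $f\perp\Kcal$, and $\|Bf\|_m+\|[B,\del_j]f\|_m\le C_m\|f\|_m$ for all $m\ge0$.
\end{lemma}

Since $H^2(A)$ is an algebra acting on $H^1$ and $L^2$, and $H^1\cdot H^1\subset L^2$, the map $\Qcal$ is smooth near $0$ for the norms $\|\cdot\|_0$, with $D\Qcal(0)=0$. For $|\alpha|=m\ge1$, the derivative $\del^\alpha\Qcal(v)$ equals $D\Qcal(v)\del^\alpha v$ plus terms $D^l\Qcal(v)(\del^{\alpha_1}v,\dots,\del^{\alpha_l}v)$ with all $|\alpha_i|<m$. Hence, for $\|v\|_0+\|z\|_0$ small,
\begin{equation}\label{tame}
\begin{aligned}
\|\del^\alpha Bf\|_0&\le C\|\del^\alpha f\|_0+C_m\|f\|_{m-1},\\
\big\|\del^\alpha\big(\Qcal(v+z)-\Qcal(v)\big)\big\|_0&\le C\big(\|v\|_0+\|z\|_0\big)\|\del^\alpha z\|_0+C_m'\|z\|_{m-1}.
\end{aligned}
\end{equation}
Here $C$ does not depend on $m$, while $C'_m$ depends on $m$ and on bounds for $\|v\|_m$ and $\|z\|_{m-1}$.

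\subsection{Exterior solutions}

\begin{proposition}\label{prop-ext}
For $b\in(0,\infty)\setminus\{1,2\}$ there is $\eps_b>0$ with the following property. Let $u$ be smooth on $\{r\ge R\}$, with $u-e\in S_p$ for some $p>0$. Let $f_*\in S_{b+2}$ be supported in $\{r>R\}$. Assume that
\[
\sup_{r\ge R}\|u-e\|_{0,r}\le\eps_b,\qquad\eps:=\sup_{r\ge R}\,(r/R)^b\|f_*\|_{0,r}\le\eps_b .
\]
Then there is a smooth pair $z\in S_b$, vanishing for $r\le R$, with $\|z\|_{0,r}\lesssim\eps\,(r/R)^{-b}$, such that
\[
\Gcal(u+z)-\Gcal(u)=f_*
\]
for $r\ge2R$. If $b<1$, this equation holds everywhere.
\end{proposition}

\begin{proof}
By scaling, we may take $R=1$.

\smallskip\noindent{\bf Step 1. A right inverse.}
Put $r_j=(3/2)^j$ and $A_j=r_jA$. Choose a cut-off $\phi_0$ equal to $1$ for $r\le1.6$ and to $0$ for $r\geq1.9$, and put $\phi_j=\phi_0(\cdot/r_j)-\phi_0(\cdot/r_{j-1})$ for $j\ge1$. The sources $\beta_{l,j}=r_j^{-3-d_l}\beta_l(\cdot/r_j)$ are dual to the $\xi_l$ and supported in $A_j\cap A_{j+1}$.

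Given $f$ supported in $\{r>1\}$, let $c_{l,j}=\int\phi_jf\cdot\xi_l$. For $j\ge-1$, set
\begin{equation}\label{sums}
C_{l,j}=\sum_{0\le i\le j}c_{l,i}\quad\text{if }b<1+d_l,\qquad C_{l,j}=-\sum_{i>j}c_{l,i}\quad\text{if }b>1+d_l .
\end{equation}
In both cases $C_{l,j}-C_{l,j-1}=c_{l,j}$ and $|C_{l,j}|\lesssim r_j^{1+d_l-b}\sup_ir_i^b\|f\|_{0,r_i}$. The source
\[
f^j=\phi_jf+\sum_l\big(C_{l,j-1}\beta_{l,j-1}-C_{l,j}\beta_{l,j}\big)
\]
is supported in $A_j$ and orthogonal to $\Kcal$. Define $\Bbf f=\sum_{j\ge0}B_jf^j$, where $B_j$ is the operator $B$ rescaled to $A_j$. Then $\Bbf$ is bounded for each of the norms $\sup_jr_j^b\|\cdot\|_{m,r_j}$, and
\[
L\Bbf f=f+\sum_lC_{l,-1}\beta_{l,-1}.
\]
The last sum is supported in $A$, and it vanishes if $b<1$.

\smallskip\noindent{\bf Step 2. Iteration.}
With $v=u-e$ and $f_0=0$, set
\[
f_{n+1}=f_*-\big(\Qcal(v+\Bbf f_n)-\Qcal(v)\big).
\]
For $\eps_b$ small, this is a contraction on a ball of radius $C\eps$ for the norm $\sup_jr_j^b\|\cdot\|_{0,r_j}$. If $f$ is the limit, then $z=\Bbf f$ satisfies the stated equation and bound.

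\smallskip\noindent{\bf Step 3. Higher derivatives.}
Assume that the iterates are bounded in the weighted norm of order $m-1$. For $|\alpha|=m$, put $a_{n,j}=r_j^b\|\del^\alpha f_n\|_{0,r_j}$. By \eqref{tame},
\[
a_{n+1,j}\le\eps_j'\max_{|i-j|\le1}a_{n,i}+K_mr_j^{-m},
\]
where $\eps_j'=C\big(\|v\|_{0,r_j}+\sup_n\|\Bbf f_n\|_{0,r_j}\big)$ does not depend on $m$. We may assume $\eps_j'\le1/2$, and $\eps_j'\to0$ as $j\to\infty$. Choose $J$ such that $(3/2)^m\eps_j'\le1/2$ for $j>J$. The quantities $b_n=\sup_j\max(r_j,r_J)^ma_{n,j}$ then satisfy $b_{n+1}\le b_n/2+K_m'$. So the iterates are bounded at order $m$. By induction, $z$ is smooth and belongs to $S_b$.
\end{proof}

\begin{corollary}\label{cor-ext}
{\rm1.} Let $u_1$ be a seed with $p_M<1$. Let $u_0$ be a smooth vacuum data set near infinity with $\|u_0-e\|_{0,r}\to0$. For every large $R$, there is a vacuum end which equals $u_0$ for $r\le R$ and has the form $u_1+\Ocal(r^{-p_M})$.

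{\rm2.} For every integrable seed $u_1$, there is a vacuum end $u_1+z$ with $z=\Ocal(r^{-p_M})$ if $p_M\notin\{1,2\}$, with $z=\Ocal(r^{-2}\log r)$ if $p_M=2$, and with $z=o(r^{-1})$ if $p_M=1$.
\end{corollary}

\begin{proof}
1. Apply Proposition \ref{prop-ext} with $b=p_M$, $u=u_0+\chi_{2R}(u_1-u_0)$, and $f_*=-\Gcal(u)$.

2. If $p_M\notin\{1,2\}$, apply it with $b=p_M$, $u=u_1$, $f_*=-\chi_R\Gcal(u_1)$, and $R$ large.

In the two remaining cases, we first make one linear correction $z_1=\Bbf f_*$. If $p_M=2$, we use the first formula in \eqref{sums} when $d_l=1$ and the second when $d_l=0$. This gives $z_1=\Ocal(r^{-2}\log r)$. If $p_M=1$, then $f_*\in L^1\cap S_3$, so $f_*=o(r^{-3})$ by interpolation. The same choice of formulas gives $C_{l,j}=o(r_j^{d_l})$, whence $z_1=o(r^{-1})$. In both cases, \eqref{quad} shows that $u_1+z_1$ is a seed with a larger accuracy exponent, which we can take outside $\{1,2\}$. The first case then applies.
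\end{proof}

\subsection{The obstruction map}

Let $\Pi f=f-\sum_l\beta_l\int f\cdot\xi_l$. For $u=e+v$ on $A$ with $\|v\|_0$ small, the equation
\begin{equation}\label{local}
f=-\Gcal(u)-\big(\Qcal(v+B\Pi f)-\Qcal(v)\big)
\end{equation}
has a unique small solution $f\in L^2(A)$. It is obtained by iteration and depends smoothly on $v$. With $z=B\Pi f$, we have $\Gcal(u+z)=\Pi f-f$, which is a combination of the $\beta_l$. We define the smooth {\bf obstruction map} $\Ccal$, with values in $\Kcal^*$, by
\[
\Ccal(u)(\xi)=\int_A\xi\cdot\Gcal(u+z)\,dx=\int_A\xi\cdot\big(Lv+\Qcal(v+z)\big)\,dx .
\]

\begin{lemma}\label{lem-obs}
{\rm1.} If $\Gcal(u)=0$ on $A$, then $\Ccal(u)=0$.

{\rm2.} If $u$ is smooth on $\overline A$, $\Gcal(u)\in C_c^\infty(A)$, and $\Ccal(u)=0$, then $\Gcal(u+z)=0$, and $z$ extends by zero to a smooth pair on $\RR^3$.

{\rm3.} One has $D\Ccal(e)v(\xi)=\int_A\xi\cdot Lv$. If $v\in C_c^\infty(A)$ and $\Qcal_2$ denotes the quadratic part of $\Qcal$, then
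\[
\tfrac12D^2\Ccal(e)(v,v)(\xi)=\int_A\xi\cdot\Qcal_2(v-BLv)\,dx.
\]
\end{lemma}

\begin{proof}
In the first case, $f=0$. In the second case, the iterates for \eqref{local} belong to $C_c^\infty(A)$. By \eqref{tame} and induction on $m$, they are bounded in every $H^m$, so $z$ is smooth. The equation $\Gcal(u+z)=0$ holds since the $\beta_l$ are dual to the $\xi_l$. The first derivative is read off from the definition. Finally, if $v$ has compact support then $Lv\perp\Kcal$, so the correction of $e+tv$ is $z=-tBLv+O(t^2)$.
\end{proof}

\section{Gluing with a timelike relative energy-momentum}\label{sec4}

\begin{proposition}\label{prop-glue}
Let $u,u'$ be vacuum ends in $e+S_p$, with $0<p\le1/2$. Assume that $w=u-u'\in S_b$ for some $b>1-p$, and that $\Pbf(w)$ is future timelike. For every large $R$, there is a smooth vacuum data set which equals $u'$ for $r\le R$ and equals $u$ for $r\ge2R$.
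\end{proposition}

\begin{proof}
{\bf Step 1. The obstruction of the interpolated data.}
Extend $w$ smoothly to $\RR^3$, and put $\widehat u=(u'+\chi_Rw)^{(R)}$ on $A$. The map $\Ccal$ vanishes at $u'^{(R)}$, which is within $O(R^{-p})$ of $e$. By Lemma \ref{lem-obs} and the equation $L^*\xi=0$,
\[
\Ccal(\widehat u)(\xi)=\int_A\xi\cdot L(\chi w^{(R)})\,dx+O(R^{-p-b})=\frac1R\int_{r<2R}\xi(x/R)\cdot Lw\,dx+O(R^{-p-b}).
\]
Since $Lw$ is integrable and $p+b>1$, we conclude that
\begin{equation}\label{l0}
R\,\Ccal(\widehat u)\to\ell_0,\qquad\ell_0(\xi):=16\pi\,\xi(0)\cdot\Pbf(w).
\end{equation}

\smallskip\noindent{\bf Step 2. A convex cone.}
For $y\in A$ and $\omega\in S^2$, define $\ell_{y,\omega}(N,X)=N(y)+X(y)\cdot\omega$. Suppose that all these functionals are nonnegative at some $\xi\in\Kcal\setminus\{0\}$. Then $\xi(y)$ is future causal or zero at each point of $A$. As $\xi$ is affine, $\xi(0)=\frac12(\xi(y)+\xi(-y))$ is future causal and nonzero. Hence $\ell_0(\xi)>0$.

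By duality, $\ell_0$ is an interior point of the convex cone generated by the $\ell_{y,\omega}$. Take a small simplex around $\ell_0$ inside this cone, and use barycentric coordinates. We obtain $\eta>0$, finitely many $\ell_i=\ell_{y_i,\omega_i}$, and continuous functions $c_i\ge0$ such that
\[
\sum_ic_i(\ell)\,\ell_i=\ell_0+\ell\qquad\text{for all }\ell\in\Kcal^*\text{ with }|\ell|\le\eta .
\]

\smallskip\noindent{\bf Step 3. Wave packets.}
Let $\varphi\in C_c^\infty(A)$ satisfy $\int\varphi^2=1$. Let $T$ be a symmetric trace-free matrix with $T\omega=0$ and $|T|^2=4$. Consider
\[
v=(\gamma,\kappa)=\big(\lambda^{-1}\varphi\cos(\lambda\omega\cdot x)\,T,\ -\tfrac12\varphi\sin(\lambda\omega\cdot x)\,T\big),\qquad\lambda\to\infty .
\]
Then $v$ is bounded in $H^1\times L^2$, and $Lv\rightharpoonup0$ weakly in $L^2$. By Rellich's theorem, $BLv\to0$ in $H^1\times L^2$. After one integration by parts, $\int\xi\cdot\Qcal_2$ is a continuous quadratic form on $H_0^1\times L^2$.

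Up to terms containing $\Tr\gamma$, $\Tr\kappa$, or $\Div\gamma$, the two components of $\Qcal_2(v)$ are
\[
\gamma_{ij}\Delta\gamma_{ij}+\tfrac34|\del\gamma|^2-\tfrac12\del_l\gamma_{ij}\del_j\gamma_{il}-|\kappa|^2,\qquad
-\kappa_{il}\del_j\gamma_{il}-2\gamma_{il}\del_i\kappa_{lj}+2\del_j(\gamma_{il}\kappa_{il}).
\]
Here the traces vanish, while $\gamma$ and $\Div\gamma$ tend to zero uniformly. Integrating by parts, we find
\[
\tfrac12D^2\Ccal(e)(v,v)(N,X)=-\int\Big(N\big(\tfrac14|\del\gamma|^2+|\kappa|^2\big)+X_j\kappa_{il}\del_j\gamma_{il}\Big)+o(1)\ \longrightarrow\ -\int\varphi^2\,(N+X\cdot\omega).
\]

For each $i$, take eleven packets $v_{i,1},\dots,v_{i,11}$ in the direction $\omega_i$, supported close to $y_i$. We choose all the supports pairwise disjoint, so that the cross terms tend to zero. Given $\eps>0$, we can thus fix the supports, and then $\lambda$, in such a way that $v=\sum s_{i,n}v_{i,n}$ satisfies
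\begin{equation}\label{hess}
\Big|\tfrac12D^2\Ccal(e)(v,v)+\sum_{i,n}s_{i,n}^2\,\ell_i\Big|\le\eps\sum_{i,n}s_{i,n}^2
\end{equation}
for all real $s_{i,n}$. We do so with $\eps\max_\ell\sum_ic_i(\ell)\le\eta/2$.

\smallskip\noindent{\bf Step 4. Removing the obstruction.}
The linear map $D\Ccal(\widehat u)$ takes values in a space of dimension ten. For each $R$ and each $i$, its kernel therefore contains some $v_i=\sum_ns_{i,n}v_{i,n}$ with $\sum_ns_{i,n}^2=1$. Put $v(\ell)=\sum_i\sqrt{c_i(\ell)}\,v_i$. These pairs stay in a bounded subset of a fixed finite-dimensional space, and $\widehat u\to e$. Taylor's formula, together with \eqref{l0} and \eqref{hess}, gives for large $R$
\[
\big|R\,\Ccal\big(\widehat u+R^{-1/2}v(\ell)\big)+\ell\big|\le\eta\qquad\text{whenever }|\ell|\le\eta .
\]
By Brouwer's theorem, the map $\ell\mapsto\ell+R\,\Ccal(\widehat u+R^{-1/2}v(\ell))$ has a fixed point. At this point the obstruction vanishes. We conclude by Lemma \ref{lem-obs} and rescaling.
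\end{proof}

\section{The filtering method}\label{sec5}

\subsection{A normal form at infinity}

\paragraph{Choice of exponents.}
In this section, $u$ and $u_0$ are vacuum ends, and $u_0-e\in S_\alpha$ with $\alpha>1/2$. We fix $p\in(0,1/4]$ so small that $u-e\in S_p$ and $\alpha(1-2p)\ge1/2$. We set $b=1-p/2$.

\paragraph{Slices of Minkowski space.}
Let $F=(F_0,F_1,F_2,F_3)$ be a map with $\del F$ small. Denote by $\Mink(F)$ the vacuum data induced by the immersion $x\mapsto(F_0,x_j+F_j)$ into Minkowski space. We choose the time orientation so that the linear part of $\Mink(F)-e$ is
\[
KF=(\del_iF_j+\del_jF_i,\ \del_i\del_jF_0).
\]
The constant spinors of Minkowski space restrict to parallel spinors of $\Mink(F)$. In our frame they read $\psi_F=\Lambda(\del F)\psi_0$, where $\Lambda$ is a smooth matrix function with $\Lambda(0)=I$.

\paragraph{Fourier description of the decay.}
We use a standard fact, which follows from a dyadic decomposition. For $0<s<3$, a smooth field $f$ on $\RR^3$ belongs to $S_s$ if and only if $\widehat f$ is an integrable function, smooth away from the origin, with
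\begin{equation}\label{symbol}
|\del^\beta\widehat f(\zeta)|\le C_{\beta,n}|\zeta|^{s-3-|\beta|}(1+|\zeta|)^{-n}\qquad\text{for all }\beta,n .
\end{equation}
A pair on $\RR^3$ is called TT if both of its components are trace-free and divergence-free.

\begin{lemma}\label{lem-normal}
Let $p\le a<1/2$, and assume that $u-\Mink(F)\in S_a$ for some $F\in S_{p-1}$. After a change of $F$ within $S_{p-1}$, one has, for $r\ge r_0$ with $r_0$ large,
\begin{equation}\label{normal}
u=\Mink(F)+\tau+w,
\end{equation}
where $\tau\in S_a$ is a TT pair on $\RR^3$ and $w\in S_{a+p}$.
\end{lemma}

\begin{proof}
Extend $v=(\gamma,\kappa)=u-\Mink(F)$ smoothly to $\RR^3$. By \eqref{quad}, $Lv\in S_{a+p+2}$, and we note that $a+p+2<3$. With $\nu=\zeta/|\zeta|$ and $\pi=\delta-\nu\otimes\nu$, there are algebraic decompositions
\[
\begin{aligned}
\widehat\gamma&=\widehat\gamma^{TT}+(\nu\otimes Y+Y\otimes\nu)+\tfrac12\Tr(\pi\widehat\gamma)\,\pi,\\
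\widehat\kappa&=\widehat\kappa^{TT}+\widehat\kappa(\nu,\nu)\,\nu\otimes\nu+\big(\nu\otimes\pi\widehat\kappa\nu+\pi\widehat\kappa\nu\otimes\nu+\tfrac12\Tr(\pi\widehat\kappa)\,\pi\big).
\end{aligned}
\]
By \eqref{symbol}, the first terms define a TT pair $\tau\in S_a$. Since
\[
\widehat{Lv}=\Big(|\zeta|^2\Tr(\pi\widehat\gamma),\ 2i|\zeta|\big(\pi\widehat\kappa\nu-\Tr(\pi\widehat\kappa)\,\nu\big)\Big),
\]
the last terms define a pair in $S_{a+p}$. The middle terms define $KF'$, where
\[
\widehat{\del_iF'_j}=\nu_iY_j,\qquad\widehat{\del_iF_0'}=-i|\zeta|^{-1}\widehat\kappa(\nu,\nu)\,\nu_i .
\]
Indeed, these formulas define closed one-forms in $S_a$, and integrating them from the origin gives $F'\in S_{a-1}$. Finally, $\Mink(F+F')-\Mink(F)-KF'\in S_{a+p}$, so we replace $F$ by $F+F'$.
\end{proof}

\subsection{The filtered solutions and their energy}

\paragraph{The filter.}
Assume \eqref{normal}. Let $h$ be a smooth, radial, nonincreasing function, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. Define the TT pair $\tau_R$ by $\widehat\tau_R(\zeta)=h(R\zeta)\widehat\tau(\zeta)$. Summing dyadic pieces in \eqref{symbol}, we obtain
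\begin{equation}\label{filter}
\|\tau_R\|_{m,r}\lesssim(R+r)^{-a},\qquad|\Gamma(\tau_R)|\lesssim(R+r)^{-1-a},\qquad\|\tau-\tau_R\|_{m,r}\lesssim r^{-a}(R/r)^n\ \ (r\ge R),
\end{equation}
for all $m,n$, uniformly in $R\geq1$.

From now on $\psi_0$ is a unit spinor, and all constants are independent of $R$ and $\psi_0$. Put $I_0(\tau)=\sum_j|\Gamma_j(\tau)\psi_0|^2$. Since $\tau-\tau_R$ is a Schwartz pair, Plancherel's formula gives
\begin{equation}\label{qR}
q_R(\psi_0):=\int_{\RR^3}\big(I_0(\tau)-I_0(\tau_R)\big)\,dx=\frac1{(2\pi)^3}\int\big(1-h(R\zeta)^2\big)\sum_j\big|\widehat{\Gamma_j(\tau)}\psi_0\big|^2d\zeta .
\end{equation}
Thus $q_R$ is nonnegative, and as $R\to\infty$ it increases to $q_\infty:=\int I_0(\tau)\,dx\in[0,+\infty]$.

\paragraph{The energy density.}
Let $I=(|\nabla\psi_F|^2-|\Dcal\psi_F|^2)\sqrt{\det g}$, computed with the data $u$. This is a quadratic form in $\nabla\psi_F$ whose coefficients are smooth functions of $g$. Since $\psi_F$ is parallel for $\Mink(F)$, we deduce from \eqref{conn} that
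\begin{equation}\label{nabla}
\nabla\psi_F=\big(\Acal(u)-\Acal(\Mink(F))\big)\psi_F=\Gamma(\tau)\psi_0+O(r^{-1-a-p}).
\end{equation}
For a TT pair, the tensor $Z$ in \eqref{Gamma} is symmetric and trace-free, so that $\sigma_j\Gamma_j(\tau)=0$. Therefore $I=I_0(\tau)+O(r^{-2-2a-p})$. We set
\[
c_R(\psi_0):=\Phi_{r_0}(u,\psi_F)-\int_{r<r_0}I_0(\tau)\,dx+\int_{r_0<r<2R}\big(I-I_0(\tau)\big)\,dx .
\]
If $2a+p>1$, then $c_R$ converges uniformly in $\psi_0$ to a finite limit $c_\infty$. If $2a+p\le1$, then $c_R=O(R^{1-2a-p}\log R)$.

\begin{proposition}[Energy of the filtered solutions]\label{prop-filter}
For every large $R$, there is a vacuum end $u_R$ which equals $u_0$ for $r\le\rho:=R^{1-p/b}$, satisfies $u-u_R\in S_b$, and obeys
\begin{equation}\label{gain}
4\pi\,\xi(\psi_0)\cdot\Pbf(u-u_R)=q_R(\psi_0)+c_R(\psi_0)-4\pi\,\Ecal_{u_0}(\psi_0)+O(R^{1-2a-p})+o(1),
\end{equation}
uniformly in $\psi_0$ as $R\to\infty$.
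\end{proposition}

\begin{proof}
We use the weight
\[
\mu(r):=R^{-a}(\rho/r)^b=R^{-a-p}(R/r)^b .
\]
Our choice of exponents ensures that $\rho\le R^{1-p}$, $\rho^{-\alpha}\le R^{-a}$, and $a+b>1$.

\smallskip\noindent{\bf Step 1. Construction.}
Consider the data
\[
\widetilde u=\Mink(\chi_RF)+\chi_{2\rho}\tau_R+\chi_Rw+(1-\chi_{2\rho})(u_0-e).
\]
They equal $u_0$ for $r\le2\rho$, and they equal $u+\tau_R-\tau$ for $r\ge2R$. For $r\ge\rho$ we have $\|\widetilde u-e\|_{0,r}\lesssim R^{-p}$, and we claim that $\|\Gcal(\widetilde u)\|_{0,r}\lesssim\mu(r)$.

For $\rho\le r\le4\rho$, this holds because $\|\widetilde u-e\|_{0,r}\lesssim R^{-a}$. For $4\rho\le r\le2R$, the equations $\Gcal(\Mink(\chi_RF))=0$ and $L\tau_R=0$ give the bound $R^{-a-p}$. For $r\ge2R$, the equations $\Gcal(u)=0$ and $L(\tau_R-\tau)=0$, together with \eqref{filter}, give the bound $r^{-a-p}R/r$. This proves the claim. Moreover, $\Gcal(\widetilde u)$ decays rapidly with all its derivatives.

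Proposition \ref{prop-ext}, applied at the radius $\rho$, provides a vacuum end $u_R=\widetilde u+z$, where $z\in S_b$ vanishes for $r\le\rho$ and $\|z\|_{0,r}\lesssim\mu(r)$.

Let $\psi_R=\psi_{\chi_RF}$, which equals $\psi_0$ for $r\le R$ and $\psi_F$ for $r\ge2R$. Let $\nabla^R$ be the connection of $u_R$, and let $I_R$ be the density associated with $(u_R,\psi_R)$. We write $O_2(\cdot)$ for bounds on the quadratic mean over dyadic annuli.

\smallskip\noindent{\bf Step 2. The region $\rho<r<2R$.}
Here $\|u_R-\Mink(\chi_RF)-\tau_R\|_{0,r}\lesssim\mu(r)\le R^{-a}$. As in \eqref{nabla}, and since $R^{-a-p}\lesssim\mu$, we get
\[
\nabla^R\psi_R=\Gamma(\tau_R)\psi_0+O_2(\mu/r).
\]
The metric is within $O(R^{-p})$ of $\delta$. By \eqref{filter} and the inequalities $1/2<b<1$,
\[
\int_{\rho<r<2R}|I_R-I_0(\tau_R)|\,dx\lesssim\int_\rho^{2R}\big(\mu^2+R^{-1-a}r\mu+R^{-2-2a-p}r^2\big)\,dr\lesssim R^{-2a}\rho+R^{1-2a-p}\lesssim R^{1-2a-p}.
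\]
The integral of $I_0(\tau_R)$ over $\{r<\rho\}$ is $O(\rho^3R^{-2-2a})$, which obeys the same bound.

\smallskip\noindent{\bf Step 3. The region $r>2R$.}
Here $u_R-u=(\tau_R-\tau)+z$. Put $d=r^{-a}R/r$, which bounds the size of $\tau_R-\tau$. We have $d+\mu\lesssim r^{-a}$ and $r^{-p}d\le\mu$. The two metrics differ by $O(d+\mu)$, and \eqref{conn} gives
\[
\nabla^R\psi_F-\nabla\psi_F=\Gamma(\tau_R-\tau)\psi_0+O_2(\mu/r),\qquad|\Gamma(\tau_R-\tau)|\lesssim d/r .
\]
We expand the difference of the two quadratic forms, using \eqref{nabla} as well. The mean of $|I_R-I-I_0(\tau_R)+I_0(\tau)|$ over a dyadic annulus is at most a constant times
\[
(d+\mu)\,r^{-2-2a}+d\,r^{-2-a-p}+\mu\,r^{-2-a}\lesssim\mu\,r^{-2-a}.
\]
Since $a+b>1$, the integral over $\{r>2R\}$ is $O(R^{1-2a-p})$.

\smallskip\noindent{\bf Step 4. The fluxes.}
By Witten's identity, for $s>2R$,
\[
\Phi_s(u,\psi_F)-\Phi_s(u_R,\psi_F)=\Phi_{r_0}(u,\psi_F)-\Phi_\rho(u_0,\psi_0)+\int_{r_0<r<s}I\,dx-\int_{\rho<r<s}I_R\,dx .
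\]
As $s\to\infty$, the left-hand side tends to $4\pi\,\xi(\psi_0)\cdot\Pbf(u-u_R)$. This follows from \eqref{flux}, because $s^{2-b}|\nabla\psi_F|_s\lesssim s^{1-a-b}$. By Steps 2 and 3, the right-hand side tends to $q_R+c_R-\Phi_\rho(u_0,\psi_0)+O(R^{1-2a-p})$. Finally, constant spinors are extensions for $u_0$, so the Hermitian forms $\Phi_\rho(u_0,\cdot)$ converge to $4\pi\,\Ecal_{u_0}$.
\end{proof}

\subsection{Large gain or faster decay}

\begin{lemma}\label{lem-alt}
Assume \eqref{normal}. Either $\min_{|\psi_0|=1}q_R(\psi_0)\ge R^{1-2a-p/2}$ along a sequence $R\to\infty$, or else $\tau\in S_{a+p/10}$.
\end{lemma}

\begin{proof}
Let $Z\in S_{1+a}$ be the complex TT tensor associated with $\tau$ by \eqref{Gamma}. Complete $\nu=\zeta/|\zeta|$ to a direct orthonormal frame $(n_1,n_2,\nu)$, and put $n_\pm=(n_1\pm in_2)/\sqrt2$. Then
\[
\widehat Z=z_+\,n_+\otimes n_++z_-\,n_-\otimes n_- .
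\]
Write $\xi(\psi_0)=(1,\omega)$, and let $\theta$ be the angle between $\zeta$ and $\omega$. The Pauli relations give $|(n_\pm\cdot\sigma)\psi_0|^2=1\mp\cos\theta$. Therefore
\begin{equation}\label{angle}
4\sum_j\big|\widehat{\Gamma_j(\tau)}\psi_0\big|^2=(1-\cos\theta)|z_+|^2+(1+\cos\theta)|z_-|^2\ge\tfrac12\sin^2\theta\,|\widehat Z|^2 .
\end{equation}

By \eqref{symbol}, the functions $Y_R(\zeta)=R^{a-2}\widehat Z(\zeta/R)$ are bounded in every $C^m$ on the shell $\{2\le|\zeta|\le4\}$. Integrating over this shell, we obtain from \eqref{qR} and \eqref{angle}
\[
q_R(\psi_0)\gtrsim R^{1-2a}\int\sin^2\theta\,|Y_R|^2\,d\zeta .
\]
Suppose that the first alternative fails. For every large $R$ there is then a direction $\omega$ such that $\int\sin^2\theta\,|Y_R|^2\lesssim R^{-p/2}$. The set where $\sin\theta<R^{-p/8}$ has measure $O(R^{-p/4})$. Splitting the integral accordingly, we find $\|Y_R\|_{L^2}^2\lesssim R^{-p/4}$.

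Interpolation with the uniform bounds now gives $\|Y_R\|_{C^m}\le C_mR^{-p/10}$ for all $m$. By \eqref{symbol}, $Z\in S_{1+a+p/10}$. The components of $\tau$ are $2\Delta^{-1}\curl\im Z$ and $\re Z$, so $\tau\in S_{a+p/10}$.
\end{proof}

\subsection{Proof of Main Theorem \ref{MT2}}

\paragraph{Step 1. Iterating the normal form.}
We start from $a=p$ and $F=0$, and apply Lemma \ref{lem-normal}. Suppose that $2a+p\le1$ and that the second alternative of Lemma \ref{lem-alt} holds. Then $u-\Mink(F)\in S_{a+p/10}$ and $a+p/10<1/2$, so we may start again with this larger exponent. After finitely many steps, we reach a normal form \eqref{normal} in one of two situations:
\begin{itemize}
\item[(I)] $2a+p\le1$, and $\min q_R\ge R^{1-2a-p/2}$ along a sequence $R\to\infty$;
\item[(II)] $2a+p>1$.
\end{itemize}
In case (I), the term $q_R$ dominates the right-hand side of \eqref{gain}. Along the sequence we thus have
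\begin{equation}\label{infty}
\min_{|\psi_0|=1}\xi(\psi_0)\cdot\Pbf(u-u_R)\to+\infty .
\end{equation}

\paragraph{Step 2. Proof under assumption (a).}
We claim that $\Pbf(u-u_R)$ is future timelike for some arbitrarily large $R$. In case (I), this follows from \eqref{infty}.

Consider case (II). If $q_\infty(\psi_0)<\infty$, then \eqref{nabla} shows that $\nabla\psi_F\in L^2$, since $a+p>1/2$. So $\psi_F$ is an extension of $\psi_0$, and Witten's identity gives
\begin{equation}\label{ident}
4\pi\,\Ecal_u(\psi_0)=q_\infty(\psi_0)+c_\infty(\psi_0).
\end{equation}
Whether $q_\infty(\psi_0)$ is finite or not, the continuous functions $q_R+c_\infty-4\pi\,\Ecal_{u_0}$ therefore increase, at each unit spinor, to a positive or infinite limit. By compactness of the unit sphere, they are bounded below by a positive constant for all large $R$. The errors in \eqref{gain} tend to zero, and the claim follows.

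We fix such an $R$, with $\rho\ge R_1$, and apply Proposition \ref{prop-glue} to $u$ and $u'=u_R$.

\paragraph{Step 3. Proof under assumption (b).}
We first run Step 1 with $u_0=e$, taking $p$ so small that $(1-p)/2\ge a_0$. The normal form \eqref{normal} implies $W=O(r^{-2-a})$, so case (II) is excluded and \eqref{infty} holds. The data $u_R$ are now solutions on $\RR^3$. By Lemma \ref{lem-comp} and Proposition \ref{prop-pos},
\begin{equation}\label{lower}
\Ecal_u(\psi_0)=\Ecal_{u_R}(\psi_0)+\xi(\psi_0)\cdot\Pbf(u-u_R)\ge\xi(\psi_0)\cdot\Pbf(u-u_R).
\end{equation}
Hence $\Emin(u)=+\infty$.

Next, let $u_0$ be any vacuum end. We apply Corollary \ref{cor-ext} with the seed $e$ and $p_M=3/4$. This modifies $u_0$, outside an arbitrarily large ball, into a vacuum end in $e+S_{3/4}$. Assumption (a) then holds. \qed

\section{Realization of seed data sets}\label{sec6}

\subsection{Proof of Main Theorem \ref{MT1} and Corollary \ref{cor-mass}}

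\paragraph{The interior.}
Isenberg, Mazzeo, and Pollack \cite[Theorem 1]{IMP} proved that every closed manifold with one point removed carries an asymptotically Euclidean vacuum data set $u_0$. Their decay estimates in weighted H\"older spaces imply $\|u_0-e\|_{0,r}\to0$. Part (a) of the theorem thus follows from the first item of Corollary \ref{cor-ext}. Using that item with the seed $e$, we may also assume that $u_0-e\in S_{3/4}$. After a homothety, the ADM energy-momentum of $u_0$ is as small as we wish.

\paragraph{Necessity.}
If $u=u_1+o(r^{-1})$ is a solution on $M$, then $\Ecal_u=\Ecal_{u_1}$ by Lemma \ref{lem-comp}. If $u$ is not flat, Proposition \ref{prop-pos} gives $\Emin(u_1)>0$.

\paragraph{Sufficiency.}
Assume that $\Emin(u_1)>0$. Let $u$ be the vacuum end given by the second item of Corollary \ref{cor-ext}, or let $u=u_1$ if $u_1$ is already a vacuum end. Again $\Ecal_u=\Ecal_{u_1}$. We scale $u_0$ so that $\Ecal_{u_0}(\psi_0)<\Emin(u)$ for all unit spinors. Main Theorem \ref{MT2} then provides a solution on $M$ which equals $u$ near infinity. It is not flat, by Proposition \ref{prop-pos}. This completes the proof of Main Theorem \ref{MT1}.

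\paragraph{The mass corrector.}
The pair $w=(\mt\,r^2\Hess(1/r),0)\in S_1$ satisfies $Lw=0$ for $r>0$, and $\Pbf(w)=(\mt,0)$. By \eqref{quad}, $u_1+w$ is a seed with accuracy exponent $p_*>1$. By Lemma \ref{lem-comp}, $\Emin(u_1+w)=\Emin(u_1)+\mt$. Corollary \ref{cor-mass} is Main Theorem \ref{MT1} for this seed. \qed

\subsection{Sharpness and examples}\label{sec-sharp}

\paragraph{The remainder.}
If a solution satisfies $u-u_1\in S_q$, then $\Gcal(u_1)\in S_{q+2}$ by \eqref{quad}. So the exponent $p_M$ is optimal.

To see that the logarithm is needed, let $u_1$ be the sum of the Schwarzschild data of positive mass and the pair $(x_1r^{-3}\log r\ \delta,0)$. Then $\Gcal(u_1)=(6x_1r^{-5},0)+\Ocal(r^{-5}\log r)$, so that $p_M=2$, and $\Emin(u_1)>0$. Suppose that $u_1+w$ is a vacuum end with $w\in S_2$. The integral of $(x_1,0)\cdot Lw$ over $\{r<R\}$ is a boundary term, and it is bounded. But \eqref{quad} shows that it diverges like $\log R$, which is a contradiction.

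\paragraph{An end with finite energy in exactly one null direction.}
In case (II), $\Ecal_u(\psi_0)$ is finite if and only if $q_\infty(\psi_0)$ is finite. One implication is \eqref{ident}, and the other follows from \eqref{gain} and \eqref{lower}.

For $j\ge10$, let $z_j$ be a rescaled bump function with unit $L^2$ norm, supported in the ball of radius $2^{-j}/j$ centered at $(0,0,2^{-j})$. Define $Z$ by
\[
\widehat Z=\sum_jz_j\,n_+\otimes n_+,
\]
with a smooth choice of $n_+$ near the direction $(0,0,1)$. By \eqref{symbol}, $Z\in S_s$ for all $s<3/2$. The corresponding TT pair $\tau$ therefore belongs to $S_{2/5}$, and $e+\tau$ is a seed with $p_M=4/5$. Corollary \ref{cor-ext} gives a vacuum end $u=e+\tau+\Ocal(r^{-4/5})$.

This is a normal form with $F=0$, $a=2/5$, and $p=1/4$, so we are in case (II). By \eqref{angle}, the contribution of $z_j$ to $q_\infty(\psi_0)$ is $O(j^{-2})$ if $\omega=(0,0,1)$. For any other $\omega$, it tends to a positive constant. Hence $\Ecal_u$ is finite exactly on a complex line. By Corollary \ref{cor-mass}, this end admits a finite threshold for the mass corrector, although its energy is infinite in all other null directions.

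\end{document}
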